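\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ocap}{\mathrm{ocap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Universal systems for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The embedding theorems of mean dimension theory have cubical shifts as their targets, and they necessarily lose a factor of two. We show that a different target loses nothing. For every countably infinite amenable group and every real $m>0$ we construct an explicit compact system of mean dimension and metric mean dimension $m$, a dynamical Menger sponge. It contains every system of dynamical dimension less than $m$, and in particular every $\Z^k$-system with the marker property and mean dimension less than $m$. The strict inequality is necessary: no system of mean dimension $m\geq0$ contains all free minimal systems of mean dimension $m$.
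\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Throughout the paper $G$ is a countably infinite amenable group. A \textbf{system} is a continuous action of $G$ on a nonempty compact metrizable space, and embeddings of systems are equivariant.

Mean dimension, due to Gromov \cite{Gromov} and developed by Lindenstrauss and Weiss \cite{LW}, cannot increase on passing to a subsystem. Much of the theory concerns the converse: a system of small mean dimension should embed in a standard one. Lindenstrauss \cite{Lindenstrauss} proved this for minimal $\Z$-actions. Gutman, Lindenstrauss and Tsukamoto \cite{GLT} treated $\Z^k$-actions with the marker property, and asked for the optimal condition and for an extension to non-commutative groups.

The target in these works is the cubical shift $([0,1]^D)^G$, whose mean dimension is $D$. The condition $\mdim(X)<D/2$ is now known to suffice for minimal $\Z$-actions \cite{GT}, for $\Z^k$-actions with the marker property \cite{GQT}, and for free actions with the uniform Rokhlin property and comparison \cite{Naryshkin, GL}. The factor $1/2$ cannot be improved \cite{LT}.

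Without markers, mean dimension is the wrong hypothesis. Dranishnikov and Levin \cite{DL} found a free $\Z$-action of mean dimension zero which embeds in no cubical shift. Meyerovitch \cite{Meyerovitch} then introduced the \textbf{dynamical dimension} $\ddim(X)$, recalled in Section \ref{s:review}. It satisfies $\mdim(X)\leq\ddim(X)$, with equality under the uniform Rokhlin property of Niu \cite{Niu}. For $G=\Z$, Shi \cite{Shi} proved that $\ddim(X)<D/2$ suffices for a cubical embedding.

In classical dimension theory the factor of two disappears when the cube is replaced by a Menger compactum \cite[Section 1.11]{Engelking}. We study three problems suggested by this fact.

\subsection*{The first problem}
\textit{Is there one system of dimension $m$ which contains all systems of smaller dimension?}

Let $Q=[0,1]^{\mathbb N}$ be the Hilbert cube. In Section \ref{s:menger} we define the \textbf{Menger shift} $M_m\subset Q^G$. Roughly, it consists of the points which have, at every scale, at most $m$ coordinates per site away from a grid.

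\begin{theorem}\label{t:embed}
Let $m>0$ be a real number. Then $\ddim(M_m)\leq m$, and every system $X$ with $\ddim(X)<m$ embeds in $M_m$. Moreover the embeddings form a dense $G_\delta$ subset of the space of equivariant continuous maps $X\to M_m$.
\end{theorem}

The action need not be free, and no markers or towers are assumed. Dynamical dimension is monotone under subsystems, so we obtain the following description of it.

\begin{corollary}\label{c:exact}
Every system satisfies
\[ \ddim(X)=\inf\{m>0\mid X\text{ embeds in }M_m\}. \]
If $X$ is free and has the uniform Rokhlin property, this number is $\mdim(X)$. In particular this is so when $G=\Z^k$ and $X$ has the marker property.
\end{corollary}

The last two assertions use \cite[Theorem 9.2]{Meyerovitch} and \cite[Corollary E]{Naryshkin}. For $G=\Z$, Shi's theorem places $M_m$ inside $([0,1]^D)^\Z$ whenever $D>2m$.

\subsection*{The second problem}
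\textit{Can one include the systems of dimension exactly $m$?}

A Menger compactum contains all compacta of its own dimension. The dynamical analogue is false, whatever target is chosen.

\begin{theorem}\label{t:endpoint}
Let $m\geq0$ be a real number and $U$ a system with $\mdim(U)\leq m$. There is a free minimal system $X$ with $\mdim(X)=\ddim(X)=m$ which does not embed in $U$.
\end{theorem}

Thus there is no universal system of mean dimension zero, although for every $\varepsilon>0$ the single system $M_\varepsilon$ contains all systems of dynamical dimension zero. The case $m=0$ is reminiscent of Serafin's theorem that there is no universal system of zero entropy \cite{Serafin}.

\subsection*{The third problem}
\textit{Does the universal system carry an optimal distance?}

\begin{theorem}\label{t:metric}
For the distance $\mathbf d$ defined in \eqref{e:metric}, the upper and lower metric mean dimensions of $(M_m,\mathbf d)$ are both equal to $m$, and
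\[ \mdim(M_m)=\ddim(M_m)=m. \]
\end{theorem}

Optimal distances on individual systems were constructed in \cite{Lindenstrauss, GLT} under the marker property, and are studied in terms of dynamical dimension in \cite{GPW}. The point here is that one metric space serves for all systems of dimension less than $m$.

These results fall short of the main question raised in \cite{GLT} for non-commutative groups. We do not decide whether mean dimension itself governs the embeddings of every free minimal action of every amenable group, and we prove no new cubical embedding theorem. What we obtain for all amenable groups is an exact embedding theorem with a different target, stated in terms of dynamical dimension. Its proof is elementary.

\subsection{Main ideas}

We recall how a compactum of dimension $n$ is embedded in a Menger compactum. One maps it to the nerve of a fine cover of order $n$, pushes the nerve into the $n$-skeleton of a fine cubical grid, and repeats with finer covers and grids. The successive approximations and the general position arguments below come from this classical proof.

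For a group action the order of a cover is bounded only on average, over a F{\o}lner set which depends on the cover and on the system. A compact target, on the other hand, must prescribe in advance which F{\o}lner sets may be used at each scale. We reconcile the two by \textbf{waiting}. A map into the skeleton of one grid also lands in the skeleton of every finer grid. Hence it may stay unchanged through any number of scales, until the target admits the F{\o}lner set required by the next cover. Only then is the new cover recorded, with a very small amplitude.

Waiting requires the average order to be at most $m$ already at a finite stage, which is why the inequality in Theorem \ref{t:embed} is strict. Theorem \ref{t:endpoint} is proved by building a system whose averages converge to $m$ more slowly than those of the given target.

\subsection{Open problems}

\begin{itemize}
\item \textit{Does every free minimal system with $\mdim(X)<m$ embed in $M_m$?} By Corollary \ref{c:exact}, a positive answer for all $m$ is equivalent to $\mdim=\ddim$ for such systems. This would follow from the uniform Rokhlin property; see \cite{GL} for the status of that question.
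\item \textit{Is there a system of finite mean dimension containing all systems of mean dimension zero?} It cannot be any $M_m$. Indeed, by \cite{Shi} the example of \cite{DL} has infinite dynamical dimension.
\item \textit{Does Theorem \ref{t:embed} have an analogue for non-amenable groups?}
\end{itemize}

\subsection{Organization of the paper}

Section \ref{s:review} contains definitions and two lemmas. In Section \ref{s:menger} we define the Menger shift and bound its dimension. Sections \ref{s:embed}, \ref{s:endpoint} and \ref{s:metric} prove Theorems \ref{t:embed}, \ref{t:endpoint} and \ref{t:metric}. Section \ref{s:endpoint} depends only on Section \ref{s:review}.

\section{Review of mean dimension}\label{s:review}

Fix a F{\o}lner sequence $(F_n)_{n\geq1}$, so that $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. The identity of $G$ is $e$. For a compact space $K$, the shift on $K^G$ is $(gz)_h=z_{hg}$. A continuous map $f:X\to K$ defines the equivariant map
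\[ I_f:X\to K^G,\qquad I_f(x)=(f(gx))_{g\in G}, \]
and every equivariant continuous map $X\to K^G$ is of this form.

Let $d$ be a distance on a system $X$. A continuous map on $X$ is an \textbf{$\varepsilon$-embedding} if its fibers have diameter less than $\varepsilon$. The least dimension of a finite simplicial complex receiving an $\varepsilon$-embedding is $\widim_\varepsilon(X,d)$. For finite $F\subset G$ put $d_F(x,y)=\max_{g\in F}d(gx,gy)$. Then
\[ \mdim(X)=\sup_{\varepsilon>0}\lim_{n\to\infty}\frac{\widim_\varepsilon(X,d_{F_n})}{|F_n|}. \]
We use the following form of Lebesgue's lemma (\cite{Gromov}, \cite[Lemma 3.2]{LW}):
\begin{equation}\label{e:cube}
\widim_{1/2}([0,1]^n,\ell^\infty)=n.
\end{equation}

For a finite open cover $\mathcal B$, let $\ord_{\mathcal B}(x)$ be the number of its members containing $x$, minus one. The dynamical dimension is
\[ \ddim(X)=\sup_{\mathcal A}\ \inf_{\mathcal B}\ \sup_\mu\int\ord_{\mathcal B}\,d\mu. \]
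Here $\mathcal A$ runs over finite open covers, $\mathcal B$ over finite open refinements of $\mathcal A$, and $\mu$ over invariant probability measures. An open cover of a subsystem extends to an open cover of $X$, so $\ddim$ is monotone under subsystems. By \cite[Theorem 9.1]{Meyerovitch},
\begin{equation}\label{e:compare}
\mdim(X)\leq\ddim(X).
\end{equation}

\begin{lemma}\label{l:average}
If $u:X\to\R$ is bounded and upper semicontinuous, then
\[ \limsup_{n\to\infty}\ \max_{x\in X}\frac1{|F_n|}\sum_{g\in F_n}u(gx)\leq\sup_\mu\int u\,d\mu. \]
\end{lemma}
\begin{proof}
Choose a maximizing point $x_n$ for each $n$. Every weak limit of the measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{gx_n}$ is invariant, and $\nu\mapsto\int u\,d\nu$ is upper semicontinuous.
\end{proof}

The next lemma gives all our upper bounds on dynamical dimension. The device of using different walls at different times goes back to \cite{LW}; compare also \cite{Meyerovitch}.

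\begin{lemma}\label{l:walls}
Suppose that for every $\varepsilon>0$ there are a continuous map $f:X\to[0,1]^n$ and a finite set $\Lambda\subset[0,1]$ such that $I_f$ is an $\varepsilon$-embedding and
\[ \int\#\{i\mid f_i(x)\notin\Lambda\}\,d\mu(x)\leq m+\varepsilon \]
for all invariant probability measures $\mu$. Then $\ddim(X)\leq m$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be a finite open cover. Take $\varepsilon$ smaller than a Lebesgue number of $\mathcal A$, and take $f$ and $\Lambda$ as in the hypothesis. By compactness there are a finite set $F\subset G$ and $0<\delta<1$ such that
\begin{equation}\label{e:separate}
\max_{g\in F}\|f(gx)-f(gy)\|_\infty<\delta\ \Longrightarrow\ d(x,y)<\varepsilon.
\end{equation}

Choose pairwise disjoint sets $W_g\subset(0,1)\setminus\Lambda$, for $g\in F$. Each is to be a finite union of disjoint closed intervals, with two of these intervals inside every subinterval of $[0,1]$ of length $\delta$. Let $w_g:[0,1]\to\R$ be continuous and nondecreasing, integer valued outside $W_g$, and increasing by one across each interval of $W_g$. Put
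\[ \Phi(x)=\bigl(w_g(f_i(gx))\bigr)_{g\in F,\ 1\leq i\leq n}. \]

Decompose the target of $\Phi$ into unit cubes and take the barycentric subdivision. Let $\mathcal B$ consist of the nonempty preimages of the open stars of its vertices. Two points of one open star differ by less than $2$ in every coordinate. By \eqref{e:separate} the members of $\mathcal B$ have diameter at most $\varepsilon$, so $\mathcal B$ refines $\mathcal A$.

A point with exactly $s$ non-integer coordinates lies in at most $s+1$ open stars. Hence
\[ \ord_{\mathcal B}(x)\leq\#\{(g,i)\mid f_i(gx)\in W_g\}. \]
By invariance of $\mu$ and disjointness of the sets $W_g$,
\[ \int\ord_{\mathcal B}\,d\mu\leq\sum_i\sum_{g\in F}\mu\{f_i\in W_g\}\leq\sum_i\mu\{f_i\notin\Lambda\}\leq m+\varepsilon. \]
Since $\varepsilon$ can be arbitrarily small, the lemma follows.
\end{proof}

\section{The Menger shift}\label{s:menger}

Set $h_j=3^{-(j!)^2}$ for $j\geq1$. The ratio $h_j/h_{j+1}$ is an integer, at least $27$. We call $h_j\Z$ the \textbf{$j$-grid} and the closed intervals between its consecutive points the \textbf{$j$-cells}. A number $t\in[0,1]$ is \textbf{$j$-free} if its distance from the $j$-grid is greater than $h_{j+1}$. For $q\in Q$ set
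\[ \ell_j(q)=\#\{i\leq j\mid q_i\text{ is $j$-free}\}. \]
This function is lower semicontinuous.

Fix $m>0$. Let $S_j$ be the set of $a\in\{0,1,\dots,j\}^G$ for which there exists $n\leq j$ with
\begin{equation}\label{e:window}
\sum_{g\in F_n}a_{gh}\leq m|F_n|\qquad\text{for all }h\in G.
\end{equation}
The sets $S_j$ are closed and invariant, and $S_j\subset S_{j+1}$. They are also \textbf{hereditary}: if $a\in S_j$ and $b$ is an integer sequence with $0\leq b\leq a$, then $b\in S_j$.

\begin{definition}
The Menger shift is
\[ M_m=\bigl\{z\in Q^G\bigm|(\ell_j(z_g))_{g\in G}\in S_j\text{ for every }j\geq1\bigr\}. \]
\end{definition}

This set is invariant and contains $0$. It is closed because $\ell_j$ is lower semicontinuous. Choose numbers $c_g>0$ with $\sum_gc_g=1$, and define compatible distances on $Q$ and $Q^G$ by
\begin{equation}\label{e:metric}
\rho(q,q')=\sup_i h_{i+1}|q_i-q_i'|,\qquad \mathbf d(z,z')=\sum_{g\in G}c_g\,\rho(z_g,z'_g).
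\end{equation}

\begin{lemma}\label{l:density}
For every $j$ and every invariant probability measure $\mu$ on $M_m$ we have $\int\ell_j(z_e)\,d\mu\leq m$. Moreover
\[ \limsup_{n\to\infty}\ \max_{z\in M_m}\frac1{|F_n|}\sum_{g\in F_n}\ell_j(z_g)\leq m. \]
\end{lemma}
\begin{proof}
Partition $S_j$ into invariant Borel sets according to the least $n$ for which \eqref{e:window} holds. Integrating \eqref{e:window} over each part shows that $\int a_e\,d\nu\leq m$ for every invariant probability measure $\nu$ on $S_j$. For the first assertion, take $\nu$ to be the image of $\mu$. For the second, apply Lemma \ref{l:average} to the continuous function $a_e$ on $S_j$.
\end{proof}

Let $r_j:[0,1]\to[0,1]$ be a nondecreasing Lipschitz function which maps every $j$-cell into itself and sends each point within distance $2h_{j+1}$ of a point of the $j$-grid to that grid point.

\begin{proposition}\label{p:upper}
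$\ddim(M_m)\leq m$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{l:walls} with $f(z)=(r_j(z_{e,i}))_{i\leq j}$ and $\Lambda=h_j\Z\cap[0,1]$. The fibers of $I_f$ have $\mathbf d$-diameter at most $2h_j$, which tends to zero. At most $\ell_j(z_e)$ coordinates of $f(z)$ lie outside $\Lambda$. Lemma \ref{l:density} gives the required integral bound.
\end{proof}

\section{An embedding theorem: proof of Theorem \ref{t:embed}}\label{s:embed}

Let $X$ be a system with $\ddim(X)<m$, and set
\[ \mathcal E=\{f\in C(X,Q)\mid I_f(X)\subset M_m\}. \]
This is a closed subset of the complete metric space $C(X,Q)$, and it contains the zero map. The correspondence $f\mapsto I_f$ identifies it with the space of equivariant continuous maps $X\to M_m$.

For each $\varepsilon>0$, the maps $f\in\mathcal E$ for which $I_f$ is an $\varepsilon$-embedding form an open set. By Proposition \ref{p:upper} and the Baire category theorem, Theorem \ref{t:embed} follows from the next proposition.

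\begin{proposition}\label{p:main}
For every $f\in\mathcal E$ and $\varepsilon>0$ there is $f'\in\mathcal E$ such that $\sup_x\rho(f(x),f'(x))<\varepsilon$ and $f':X\to Q$ is an $\varepsilon$-embedding.
\end{proposition}

We need two preparations. For $t\in[0,1]$, let $C_j(t)$ be $\{t\}$ if $t$ is on the $j$-grid, and the $j$-cell containing $t$ otherwise.

\begin{lemma}\label{l:carrier}
If $k<j$, $t$ is not $k$-free and $t'\in C_j(t)$, then $t'$ is not $k$-free.
\end{lemma}
\begin{proof}
The numbers which are not $k$-free form a union of closed intervals with endpoints on the $(k+1)$-grid. This grid is contained in the $j$-grid.
\end{proof}

\begin{lemma}\label{l:cellular}
Let $\Delta$ be a simplex, $\theta:\Delta\to[0,1]^s$ a Lipschitz map and $J\geq1$. There is a continuous map $\theta':\Delta\to[0,1]^s$ with the following properties.
\begin{enumerate}
\item $\theta'_i(p)\in C_J(\theta_i(p))$ for all $p$ and $i$.
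\item If $p$ lies in a face $\sigma$ of $\Delta$, then at most $\dim\sigma$ coordinates of $\theta'(p)$ are off the $J$-grid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be a face and $I$ a set of $\dim\sigma+1$ coordinates. Since $\theta$ is Lipschitz, the projection of $\theta(\sigma)$ to $\R^I$ has measure zero. Hence for almost every $t\in(0,h_J)^s$, every face $\sigma$ and every $p\in\sigma$, at most $\dim\sigma$ indices $i$ satisfy $\theta_i(p)\in t_i+h_J\Z$.

Fix such a $t$. By compactness the same statement holds for the sets
\[ W_i=[t_i-\tau,t_i+\tau]+h_J\Z \]
if $\tau>0$ is small, and we may assume that they miss the $J$-grid. Let $R_i:[0,1]\to[0,1]$ be continuous, map each $J$-cell into itself, fix the points of the $J$-grid, and take values on this grid outside $W_i$. Put $\theta_i'=R_i\circ\theta_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Choose $j$ with $2h_j<\varepsilon$. Since $\ddim(X)<m$, there is a cover $\mathcal B=\{B_1,\dots,B_V\}$ by nonempty open sets of diameter less than $\varepsilon$ such that $\sup_\mu\int\ord_{\mathcal B}\,d\mu<m$ and each of $f_1,\dots,f_j$ oscillates by less than $h_{j+1}$ on each $B_v$.

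Take a partition of unity $p=(p_1,\dots,p_V):X\to\Delta$ with $\mathrm{supp}\,p_v\subset B_v$, where $\Delta\subset\R^V$ is the standard simplex. The function
\[ u(x)=\#\{v\mid x\in\mathrm{supp}\,p_v\}-1 \]
is upper semicontinuous and bounded by $\ord_{\mathcal B}$. By Lemma \ref{l:average} there is $n$ with
\begin{equation}\label{e:order}
\sum_{g\in F_n}u(gx)\leq m|F_n|\qquad(x\in X).
\end{equation}

We now choose the scale at which $\mathcal B$ is recorded. Set $s=j+V$ and $J=\max(n,s)$. Pick $x_v\in B_v$ and define a Lipschitz map $\theta:\Delta\to[0,1]^s$ by
\begin{align*}
\theta_i(p)&=r_j\Bigl(\sum_vp_vf_i(x_v)\Bigr) &&(1\leq i\leq j),\\
\theta_{j+v}(p)&=h_J\min(1,Vp_v) &&(1\leq v\leq V).
\end{align*}
Let $\theta'$ be given by Lemma \ref{l:cellular}. Put $f'_i(x)=\theta'_i(p(x))$ for $i\leq s$, and $f_i'=0$ for $i>s$.

Let $i\leq j$. The number $\sum_vp_v(x)f_i(x_v)$ is within $h_{j+1}$ of $f_i(x)$. If $f_i(x)$ is $j$-free, the two numbers lie in the same $j$-cell. If it is not, then $r_j$ sends the first number to the grid point nearest to $f_i(x)$. Together with Lemma \ref{l:cellular}(1), this gives the following for $i\leq j$:
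\begin{gather}
f_i'(x)\in C_j(f_i(x)),\label{e:cell}\\
f_i(x)\text{ is not $j$-free}\ \Longrightarrow\ f_i'(x)\in h_j\Z.\label{e:grid}
\end{gather}
For $i>j$ we have $0\leq f'_i\leq h_J$. By \eqref{e:cell} and the definition of $\rho$, we get $\rho(f(x),f'(x))\leq h_j<\varepsilon$.

Next we show that $f'\in\mathcal E$, that is, $(\ell_k(f'(gx)))_{g\in G}\in S_k$ for all $k$ and $x$. There are three cases.

\textbf{Case 1:} $k<j$. By \eqref{e:cell} and Lemma \ref{l:carrier}, $\ell_k\circ f'\leq\ell_k\circ f$. The claim follows since $S_k$ is hereditary.

\textbf{Case 2:} $j\leq k<J$. This is the waiting period. A coordinate $f_i'(x)$ with $i>j$ is at most $h_J\leq h_{k+1}$, so it is not $k$-free. By \eqref{e:grid}, a coordinate with $i\leq j$ can be $k$-free only if $f_i(x)$ is $j$-free. Hence $\ell_k\circ f'\leq\ell_j\circ f$, and the sequence belongs to $S_j\subset S_k$.

\textbf{Case 3:} $k\geq J$. The point $p(x)$ lies in a face of dimension at most $u(x)$. By Lemma \ref{l:cellular}(2), at most $u(x)$ coordinates of $f'(x)$ are off the $J$-grid, so $\ell_k\circ f'\leq u$. Now \eqref{e:order}, applied at every point of the orbit of $x$, gives \eqref{e:window} with $n\leq k$.

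Finally let $x\in X$, and choose $v$ with $p_v(x)\geq1/V$. Then $f'_{j+v}(x)=h_J$, whereas $f'_{j+v}(y)=0$ whenever $p_v(y)=0$. Thus the fiber of $f'$ through $x$ is contained in $B_v$, and $f'$ is an $\varepsilon$-embedding.
\end{proof}

\section{The endpoint: proof of Theorem \ref{t:endpoint}}\label{s:endpoint}

Let $U$ be a system with $\mdim(U)\leq m$, and let $d^U$ be a distance on it. For each $i\geq1$ choose $n_i\geq i$ so that $E_i=F_{n_i}$ satisfies
\begin{equation}\label{e:rate}
\widim_{1/i}(U,d^U_{E_i})<\Bigl(m+\frac1i\Bigr)|E_i|.
\end{equation}
Fix an integer $D>m+1$. We build a minimal system in the manner of \cite{LW}, by leaving a set of sites undetermined. The density of these sites will be arranged to violate \eqref{e:rate}.

Let $Y$ be a free minimal action of $G$ on the Cantor set. Such an action is obtained as a minimal subsystem of a free zero-dimensional action, which exists by \cite{HM}. For a clopen set $C\subset Y$ put $\ocap(C)=\sup_\mu\mu(C)$, the supremum being over invariant probability measures. This quantity is subadditive. By freeness, every point has clopen neighborhoods with arbitrarily many disjoint translates. Hence $Y$ has arbitrarily fine clopen partitions whose atoms have arbitrarily small $\ocap$.

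\begin{lemma}\label{l:slow}
There are clopen sets $C_1\supset C_2\supset\cdots$ and points $y_i\in Y$ such that $C=\bigcap_iC_i$ is nowhere dense and, for all $i$,
\[ D\,\ocap(C_i)\leq m+\frac2i,\qquad D\,\#\{g\in E_i\mid gy_i\in C\}\geq\Bigl(m+\frac1i\Bigr)|E_i|. \]
\end{lemma}
\begin{proof}
Let $O_1,O_2,\dots$ be a basis of nonempty clopen sets. Start with $C_0=Y$ and $P_0=\emptyset$. Suppose that we have a clopen set $C_{i-1}$ with $D\,\ocap(C_{i-1})>m+1/i$ and a finite set $P_{i-1}\subset C_{i-1}$. Choose $\delta>0$ with
\[ D\delta\,(1+|P_{i-1}|)\leq\frac1i,\qquad D\,\ocap(C_{i-1})-D\delta\geq m+\frac1i. \]
Take a clopen partition of $Y$ such that $C_{i-1}$ is a union of atoms, every atom has $\ocap$ at most $\delta$, and some atom $O$ lies in $O_i\setminus P_{i-1}$.

Remove $O$ from $C_{i-1}$. Then remove, one at a time, atoms which miss $P_{i-1}$, and stop as soon as $D$ times the $\ocap$ of the remaining set is at most $m+2/i$. This does happen, because the atoms meeting $P_{i-1}$ have total $\ocap$ at most $\delta|P_{i-1}|$. Call the remaining set $C_i$. Each removal lowers $\ocap$ by at most $\delta$, so
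\[ m+\frac1i\leq D\,\ocap(C_i)\leq m+\frac2i. \]
In particular the induction can continue.

The integral of $\#\{g\in E_i\mid gy\in C_i\}$ against an invariant measure $\mu$ is $\mu(C_i)|E_i|$. So at some point $y_i$ this function is at least $\ocap(C_i)|E_i|$. Put $P_i=P_{i-1}\cup(E_iy_i\cap C_i)$.

The intersection $C$ contains every $P_i$, and it misses a nonempty open subset of every $O_i$. This proves the lemma.
\end{proof}

For a continuous map $\varphi:Y\setminus C\to[0,1]^D$ set
\[ X_\varphi=\bigl\{(y,z)\in Y\times([0,1]^D)^G\bigm|z_g=\varphi(gy)\text{ whenever }gy\notin C\bigr\}. \]
This is a closed invariant set. It projects onto $Y$, so the action on it is free.

\begin{lemma}\label{l:minimal}
There is $\varphi$ for which $X_\varphi$ is minimal.
\end{lemma}
\begin{proof}
The set $Y_0=Y\setminus GC$ is dense by the Baire category theorem, and each of its points has exactly one preimage in $X_\varphi$. A nonempty closed invariant subset of $X_\varphi$ projects onto $Y$, so it contains all these preimages. It therefore suffices to make them dense.

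Consider a finite set $F\subset G$, a basic set $O_i$ containing a point $y$ with $Fy\subset C$, a rational vector $w\in([0,1]^D)^F$ and an integer $k\geq1$. We require that
\begin{equation}\label{e:generic}
\text{some }y'\in O_i\cap Y_0\text{ satisfies }\|\varphi(gy')-w_g\|_\infty<1/k\text{ for all }g\in F.
\end{equation}
This is an open condition in the compact-open topology of $C(Y\setminus C,[0,1]^D)$, which is completely metrizable. It is also dense. Indeed, given a compact set $L\subset Y\setminus C$, choose $y'\in O_i\cap Y_0$ so close to $y$ that $Fy'$ misses $L$. The points $gy'$, $g\in F$, are distinct, so we can prescribe $\varphi$ at them without changing it on $L$. Hence some $\varphi$ satisfies all the countably many conditions \eqref{e:generic}.

Now let $(y,z)\in X_\varphi$ and let $F'\subset G$ be finite. Apply \eqref{e:generic} with $F=\{g\in F'\mid gy\in C\}$. We obtain points $y'\in Y_0$, arbitrarily close to $y$, with $\varphi(gy')$ arbitrarily close to $z_g$ for $g\in F$. For $g\in F'\setminus F$ the same holds by continuity of $\varphi$. This proves density.
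\end{proof}

\begin{proof}[Proof of Theorem \ref{t:endpoint}]
Let $X=X_\varphi$ be as in Lemma \ref{l:minimal}. Choose a distance $d$ on $X$ with $d((y,z),(y',z'))\geq\|z_e-z_e'\|_\infty$. In the fiber over $y_i$, the coordinates $z_g$ with $g\in E_i$ and $gy_i\in C$ are arbitrary. By \eqref{e:cube} and Lemma \ref{l:slow},
\begin{equation}\label{e:lower}
\widim_{1/2}(X,d_{E_i})\geq\Bigl(m+\frac1i\Bigr)|E_i|.
\end{equation}
In particular $\mdim(X)\geq m$.

For the upper bound, fix $i$ and $\delta>0$. Choose a clopen partition of $Y$ of mesh less than $\delta$ such that $C_i$ is a union of atoms and $\varphi$ oscillates by less than $\delta$ on each atom outside $C_i$. Let $\lambda:Y\to[0,1]$ take distinct constant values on the atoms, and put
\[ f(y,z)=\bigl(\lambda(y),\,1_{C_i}(y)z_e\bigr)\in[0,1]^{1+D},\qquad\Lambda=\lambda(Y)\cup\{0\}. \]
If $I_f(y,z)=I_f(y',z')$, then $y$ and $y'$ lie in one atom and $\|z_g-z_g'\|_\infty<\delta$ for all $g$. So the fibers of $I_f$ are uniformly small when $\delta$ is small. At most $D\,1_{C_i}(y)$ coordinates of $f(y,z)$ lie outside $\Lambda$, and the integral of this function is at most $m+2/i$. Lemma \ref{l:walls} gives $\ddim(X)\leq m$. By \eqref{e:compare}, $\mdim(X)=\ddim(X)=m$.

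Suppose that $\iota:X\to U$ is an embedding. For some $i$, the inequality $d^U(\iota x,\iota x')<1/i$ implies $d(x,x')<1/4$. Composing with $\iota$ then turns a $(1/i)$-embedding of $(U,d^U_{E_i})$ into a $(1/2)$-embedding of $(X,d_{E_i})$. This contradicts \eqref{e:rate} and \eqref{e:lower}.
\end{proof}

\section{Metric mean dimension: proof of Theorem \ref{t:metric}}\label{s:metric}

Let $A(X,\varepsilon,d)$ be the least cardinality of an open cover of $X$ by sets of diameter less than $\varepsilon$, and put
\[ S(X,\varepsilon,d)=\lim_{n\to\infty}\frac{\log A(X,\varepsilon,d_{F_n})}{|F_n|}. \]
The upper and lower metric mean dimensions are the upper and lower limits of $S(X,\varepsilon,d)/|\log\varepsilon|$ as $\varepsilon\to0$. Both are at least $\mdim(X)$; see \cite[Theorem 4.2]{LW}, and \cite{Li} for general groups.

\begin{proposition}\label{p:entropy}
If $j\geq2$ and $h_{j+1}\leq\eta<h_j$, then
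\[ S(M_m,3\eta,\mathbf d)\leq(j-1)\log\frac9{h_{j-1}}+m\log\frac2\eta. \]
\end{proposition}
\begin{proof}
We code a point $q\in Q$ up to $\rho$-distance $\eta$. The coordinates $i\geq j$ have weight at most $\eta$ in $\rho$ and can be ignored. For $i\leq j-1$ we record the following data.
\begin{enumerate}
\item A $(j-1)$-cell containing $q_i$, and one of three statuses: $q_i$ is $(j-1)$-free, lies in the first $j$-cell of this cell, or lies in the last one. In the free case we also record a $j$-cell containing $q_i$, for which there are at most $1/h_j$ choices.
\item A $j$-cell containing $q_i$ is now known. We record one of three statuses: $q_i$ is $j$-free, is within $h_{j+1}$ of the left end of the cell, or is within $h_{j+1}$ of its right end. In the free case we also record one of at most $2h_j/\eta$ subintervals of length at most $\eta$ containing $q_i$.
\end{enumerate}
Points with the same code are at $\rho$-distance at most $\eta$.

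For finite $F\subset G$ put $L_k(F)=\max_{z\in M_m}\sum_{g\in F}\ell_k(z_g)$. The number of codes of $(z_g)_{g\in F}$, with $z\in M_m$, is at most
\begin{equation}\label{e:count}
\Bigl(\frac9{h_{j-1}}\Bigr)^{(j-1)|F|}\Bigl(\frac1{h_j}\Bigr)^{L_{j-1}(F)}\Bigl(\frac{2h_j}\eta\Bigr)^{L_j(F)}.
\end{equation}

Choose a finite set $K\ni e$ with $\sum_{g\notin K}c_g<\eta$, and take $F=KF_n$. Points with the same code on $F$ are at $\mathbf d_{F_n}$-distance at most $2\eta$. So \eqref{e:count} bounds $A(M_m,3\eta,\mathbf d_{F_n})$. Since $|KF_n\setminus F_n|=o(|F_n|)$, Lemma \ref{l:density} gives
\[ L_k(KF_n)\leq(m+o(1))|F_n|\qquad(k=j-1,\ j). \]
Take logarithms in \eqref{e:count}, divide by $|F_n|$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:metric}]
In Proposition \ref{p:entropy} we have $|\log\eta|>(j!)^2\log3$, while the first term on the right is at most $j\bigl(((j-1)!)^2+2\bigr)\log3$. Their ratio tends to zero as $\eta\to0$. Hence the upper metric mean dimension of $(M_m,\mathbf d)$ is at most $m$. Also $\ddim(M_m)\leq m$ by Proposition \ref{p:upper}.

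Let $0\leq m'<m$. Theorem \ref{t:endpoint}, applied with a one-point system $U$, gives a system with $\mdim=\ddim=m'$. It embeds in $M_m$ by Theorem \ref{t:embed}. Thus $\mdim(M_m)\geq m$. Mean dimension is a lower bound for each of the other three quantities, so all four are equal to $m$.
\end{proof}

\end{document}
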